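\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}\newcommand{\RP}{{\mathbb R}P^2}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\En}{{\mathcal E}}\newcommand{\Int}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}\newcommand{\pa}{\partial}

\begin{document}
\title{Welschinger invariants of real del Pezzo surfaces\\
of degree $\ge2$ and the pendulum equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Itenberg, Kharlamov, and Shustin on the positivity and logarithmic asymptotics of purely real Welschinger invariants of real del Pezzo surfaces of degree $\ge2$. One of Solomon's WDVV relations determines the invariants of the maximal real surface of degree $2$. We solve this relation by a boundary value problem for a pendulum equation. The iteration of that problem involves no subtraction, and this remains so for the other real structures that are needed. No curves with tangency conditions are counted.

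\medskip\noindent{\bf MSC2020}: Primary 14N10. Secondary 14P05, 14N35.

\medskip\noindent{\bf Keywords}: real rational curves, Welschinger invariants, del Pezzo surfaces, WDVV relations.
\end{abstract}

\tableofcontents

\begin{flushright}
{\it Its sweep was brief, and of course slow.}\\
(Edgar Allan Poe, ``The Pit and the Pendulum'')
\end{flushright}

\section{Introduction}

Welschinger invariants \cite{W} are signed counts of real rational curves through generic points. They are called purely real when all the points are real. When such an invariant is positive, it bounds from below the number of real solutions of an interpolation problem, wherever the points are placed.

Itenberg, Kharlamov, and Shustin proved that these invariants are positive and have the same logarithmic growth as the Gromov-Witten invariants. They did so first for toric del Pezzo surfaces \cite{IKS1}, then for further surfaces of degree $\ge3$ \cite{IKS3,IKS4}, and finally, with two exceptions, in degree $\ge2$ \cite[Theorem 2.2]{IKS5}. The last proof rests on real versions of the Caporaso-Harris type formula of Shoval and Shustin \cite{SS}. It needs a list of the degenerations of curves with tangency conditions, non-reduced ones included, the signs of their local deformations, and two systems of auxiliary numbers. Brugall\'e \cite{B1} computed the invariants by another degeneration, which leads to floor diagrams relative to a conic.

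Here we prove the theorem of \cite{IKS5} in full, replacing the study of tangency conditions by a computation with power series. The new point is Theorem \ref{formula}. It expresses the generating function of the invariants through the energy of a pendulum that depends on an auxiliary variable $z$. The proof uses only the conservation of energy and of a Wronskian. A second new point is that the invariants for the real part $\RP\sqcup\RP$ are positive combinations of those of a surface of degree $4$ (Proposition \ref{twoplanes}). This makes the sided counts of \cite{IKS5} unnecessary.

We rely on two general identities for real symplectic four-manifolds, both stated in Section \ref{tools}. One is Solomon's relation, proved by Chen \cite{C}. The other is the real Abramovich-Bertram formula of Brugall\'e and Puignau \cite{BP}, which we use only to change the real structure. Both have terms of either sign, and neither asserts any positivity. Indeed, the introduction of \cite{IKS5} names these signs as the obstacle to using Solomon's relations for the present purpose.

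Several ideas come from earlier work. Horev and Solomon \cite{HS} showed that the WDVV relations determine the invariants of blown up planes; see also \cite{CZ}. Our boundary value problem was found by rewriting the recursion of \cite[Theorem 3.1]{IKS5} as a sum over trees, in the spirit of floor diagrams \cite{BM,B1} and of their operator form \cite{CP,BG}. That recursion is not used in any proof below. The comparison of adjacent real structures appears in \cite[Section 4]{IKS5} and \cite{B2}. In Section \ref{proof}, the class subtracted in the induction and the splitting of $nD$ into halves are taken from \cite[Section 5]{IKS5}; all the steps are proved here.

Section \ref{statements} states the theorem and the quoted results. Section \ref{split} treats the maximal surface of degree $2$, and Section \ref{other} the other real structures. Positivity and asymptotics are derived in Section \ref{proof}.

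\section{Statement of results}\label{statements}

\subsection{The invariants and their generating function}

Let $X$ be a real del Pezzo surface of degree $K^2\ge2$, and let $F$ be a connected component of $\R X$. Write $B\mapsto\overline B$ for the conjugation on $\Pic(X)$, and put $k(D)=-KD-1$. For a real class $D$, consider the real irreducible rational curves in $|D|$ that pass through $k(D)$ generic points of $F$ and have their one-dimensional real part in $F$. Count each of them with the sign $(-1)^s$, where $s$ is the number of its solitary nodes \emph{lying in $F$}. The result $W_D$ is the invariant $W(X,D,F,[\R X\setminus F])$ of \cite{IKS5}. It does not depend on the points, is invariant under deformations, and agrees with its symplectic counterpart \cite{W,IKS6}. Put
$$\Phi=\Phi^X=\sum_DW_D\,x^D\frac{u^{k(D)}}{k(D)!}=\sum_{k\ge0}\Phi_k\frac{u^k}{k!}.$$
Each $\Phi_k$ is a finite sum. For $H\in\Pic(X)\otimes\Q$, define a derivation by $\pa_Hx^D=(HD)x^D$.

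A \emph{line} is a $(-1)$-curve. A \emph{conic} is a class $C$ with $C^2=0$ and $-KC=2$. A \emph{root} is a class $\gamma$ with $\gamma^2=-2$ and $K\gamma=0$. We use the following standard facts.
\begin{itemize}
\item If $K^2\le7$, a class is nef exactly when it meets all lines non-negatively. A nef class of square zero is a multiple of a conic.
\item An irreducible curve $B$ with $-KB=1$ is a line. If $-KB=2$, its class is a conic or, when $K^2=2$, the class $-K$.
\item $W_D=1$ for a real conic, and for a real line with real part in $F$.
\end{itemize}

\subsection{Real surfaces of degree 2}

If $K^2=2$ and $\R X\ne\emptyset$, then $\R X$ is one of
$$\#_{2q}\RP,\quad qS^2\quad(1\le q\le4),\qquad T^2,\qquad \#_2\RP\sqcup S^2,\qquad\RP\sqcup\RP .$$
Here $\#_n$ denotes a connected sum and $qS^2$ a disjoint union. The topology of $\R X$ and of $F$ determines $(X,F)$ up to deformation and isomorphism \cite[Section 17.3]{DIK}. The surface is a double plane branched along a quartic. The birth of an oval of this quartic leads from $qS^2$ to $(q+1)S^2$, and from $\#_2\RP$ to $\#_2\RP\sqcup S^2$.

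\subsection{Main theorem}

A real effective class $D$ is \emph{$F$-compatible} if the real part of a reduced real curve in $|D|$ has zero class in $H_1(\R X\setminus F;\Z/2)$.

\begin{theorem}[Itenberg, Kharlamov, Shustin]\label{main}
Let $X$ be a real del Pezzo surface of degree at least $2$, and $F$ a component of $\R X$. If $K^2=2$ and $F$ is a sphere, suppose that $\R X\setminus F$ is neither empty nor a Klein bottle. Then every real, nef, big, $F$-compatible class $D$ satisfies
$$W_D>0,\qquad\log W_{nD}=-KD\cdot n\log n+O(n)\quad(n\to\infty).$$
\end{theorem}

In particular, any $-KD-1$ points of $F$ lie on a real rational curve of $|D|$. For special points this curve is obtained as a limit and may be degenerate.

\subsection{Two quoted identities}\label{tools}

Let $GW(B)$ be the genus zero Gromov-Witten invariant. Put $\epsilon(B)=(-1)^{KB+B\circ F}$, where $\circ$ is the intersection modulo $2$. If $F=\R X$, then $B\circ F\equiv B\overline B$.

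\begin{proposition}[Solomon, Chen]\label{wdvv}
If $H_1,H_2$ are real classes with rational coefficients and $H_1H_2=0$, then
\begin{equation}\label{eW}
\Phi_{uu}\,\pa_{H_1}\pa_{H_2}\Phi-\pa_{H_1}\Phi_u\,\pa_{H_2}\Phi_u
=\sum_{-KB=1}\omega_B\,\pa_B\Phi_u-\sum_{-KB=2}\omega_B ,
\end{equation}
where $B\in\Pic(X)$ and $\omega_B=\epsilon(B)\,GW(B)\,(H_1B)(H_2B)\,x^{B+\overline B}$.
\end{proposition}

This is the case $l=1$ of the first relation of \cite[Theorem 1.1]{C}, written with Welschinger's signs as in \cite[Theorem 1]{CZ}. The relation for a class $D$ has been multiplied by $x^Du^{k(D)-3}/(k(D)-3)!$, and the results summed. The version for a disconnected real part and modified signs is given in \cite[Remark 1.3]{C} and \cite[Remark 1]{CZ}; the modification multiplies the term of $B$ by $(-1)^{B\circ(\R X\setminus F)}$. We need that version only in Section \ref{sec2rp}.

\begin{lemma}\label{unique}
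If $\pa_{H_1}\pa_{H_2}\Phi_0\ne0$, a power series solution of \eqref{eW} is determined by $\Phi_0$ and $\Phi_1$.
\end{lemma}

\begin{proof}
For $k\ge2$, the coefficient of $u^{k-2}$ expresses $\Phi_k\,\pa_{H_1}\pa_{H_2}\Phi_0$ through $\Phi_0,\dots,\Phi_{k-1}$.
\end{proof}

Now let $X$ and $X'$ lie on the two sides of a real degeneration with one node, with $\chi(\R X')=\chi(\R X)+2$, and let $\gamma$ be the vanishing root. The real classes of $X'$ are the real classes of $X$ orthogonal to $\gamma$. We consider two cases.
\begin{itemize}
\item A \emph{cut}: $F$ is cut along a non-separating circle and capped by two discs.
\item A \emph{birth}: $F$ is unchanged and a new spherical component appears.
\end{itemize}
Put $c(\gamma)=x^{\gamma/2}+x^{-\gamma/2}$.

\begin{proposition}[{Brugall\'e, Puignau \cite[Theorem 2.5(1)]{BP}}]\label{wall}
For every $k$ there is a finite set of curves $C$ on the resolved nodal surface, with signs $s_C$, such that
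$$\Phi^X_k=\sum_Cs_C\,x^{C^\perp}c(\gamma)^{m_C}\bigl(c(\gamma)^2-2\bigr)^{n_C},\qquad
\Phi^{X'}_k=\sum_{C:\,m_C=0}s_C\,x^{C^\perp}(\mp2)^{n_C}.$$
Here $C^\perp$ is the projection of the class of $C$ along $\gamma$, and $C$ meets the $(-2)$-curve in $m_C$ real points and $n_C$ conjugate pairs. The upper sign refers to a cut. The lower sign refers to a birth, and then all $m_C$ vanish.
\end{proposition}

Consequently, $\Phi^{X'}$ is obtained from $\Phi^X$ by the substitution
\begin{equation}\label{subst}
c(\gamma)=0\quad\text{for a cut},\qquad c(\gamma)=2\quad\text{for a birth}.
\end{equation}

\section{Formula for the maximal surface of degree 2}\label{split}

\subsection{Divisor classes}

In this section $X$ is the hyperboloid $\PP^1\times\PP^1$ blown up at six real points, so that $\R X=\#_8\RP$. Let $L_1,L_2$ be the rulings and $E_1,\dots,E_6$ the exceptional curves. The roots
\begin{gather*}
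\alpha=L_1+L_2-E_1-E_2-E_3-E_4,\qquad\gamma_j=E_{2j-1}-E_{2j}\quad(j=1,2,3),\\
\gamma'_1=L_1+L_2-E_1-E_2-E_5-E_6,\\
\gamma'_2=L_1+L_2-E_3-E_4-E_5-E_6,\qquad\gamma'_3=L_1-L_2
\end{gather*}
are pairwise orthogonal. Put $\eps_{2j-1}=\frac12(\gamma_j+\gamma_j')$ and $\eps_{2j}=\frac12(\gamma_j-\gamma_j')$. These six vectors are orthogonal and have square $-1$. We identify $\mu\in\Q^6$ with $\sum\mu_i\eps_i$. Call $s\in\{\pm1\}^6$ even or odd according to its number of negative entries. The $56$ lines and the $126$ conics are
\begin{equation}\label{list}
\begin{array}{ll}
\text{lines:}&\frac12(-K\pm\alpha)\pm\eps_i,\qquad\frac12(-K+s)\quad(s\text{ even});\\[3pt]
\text{conics:}&-K\pm\alpha,\qquad-K\pm\eps_i\pm\eps_j,\qquad-K+\frac12(\pm\alpha+s)\quad(s\text{ odd}).
\end{array}
\end{equation}

Set $h=x^{-K/2}$, $y_0=x^{\alpha/2}$, and $y_i=x^{\eps_i}$ for $1\le i\le6$. For $0\le i\le6$ set $a_i=y_i+y_i^{-1}$ and $\Delta_i=y_i-y_i^{-1}$. Sums and products over $i$ will run from $1$ to $6$. Put
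\begin{gather*}
a=a_1,\qquad b=ha_0,\qquad A_\pm=\prod\bigl(y_i^{1/2}\pm y_i^{-1/2}\bigr),\qquad\sigma_\pm=\tfrac12(A_+\pm A_-),\\
\Pi_+=\prod a_i,\qquad\Pi_-=\prod\Delta_i=A_+A_- .
\end{gather*}
Thus $\sigma_+$ and $\sigma_-$ are the sums of $y^{s/2}$ over even and odd $s$, respectively. The signed number of real rational plane cubics through eight real points is $8$ \cite{DK}, that is, $W_{-K}=8$. Hence
\begin{equation}\label{init}
\Phi_0=b\sum a_i+h\sigma_+,\qquad\Phi_1=b^2+bh\sigma_-+h^2\Bigl(6+\sum_{i<j}a_ia_j\Bigr).
\end{equation}

\subsection{A differential equation}

We work over the field $\K=\Q(h,y_0,y_1^{1/2},\dots,y_6^{1/2})$. Partial derivatives refer to the coordinates $h,b,a_1,\dots,a_6$. Put
$$\eta=\frac{ah}2\,\pa_h+\frac{ah^2}b\,\pa_b-(a^2-2)\,\pa_a,\qquad\rho=\frac{h^2}4\,\pa_a(\Pi_+-\Pi_-).$$

\begin{lemma}\label{MA}
The series $\Phi$ is the only element of $\K[[u]]$ that satisfies \eqref{init} and
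\begin{equation}\label{eMA}
\Phi_{uu}\Phi_{ab}-\Phi_{ua}\Phi_{ub}=b\,(\eta\Phi_u-\rho).
\end{equation}
\end{lemma}

\begin{proof}
Take $H_1=\alpha$ and $H_2=\eps_1$ in \eqref{eW}. All signs $\epsilon(B)$ equal $1$, and
$$\pa_\alpha=-h\Delta_0\,\pa_b,\qquad\pa_{\eps_1}=-\Delta_1\,\pa_a,\qquad\pa_{-K}=h\pa_h+b\pa_b .$$
So the left-hand side of \eqref{eW} is $h\Delta_0\Delta_1$ times that of \eqref{eMA}. Only the four lines $\frac12(-K+s_0\alpha)+s_1\eps_1$ contribute to the first sum. They give the operator
$$\sum_{s_0,s_1=\pm1}s_0s_1h^2y_0^{2s_0}y_1^{2s_1}\bigl(\tfrac12\pa_{-K}+\tfrac12s_0\pa_\alpha+s_1\pa_{\eps_1}\bigr)=h\Delta_0\Delta_1\,b\,\eta ,$$
because $y_i^2-y_i^{-2}=a_i\Delta_i$ and $y_i^2+y_i^{-2}=a_i^2-2$. Only the conics of the last kind in \eqref{list} contribute to the second sum. They give
$$\tfrac14\,\pa_\alpha\pa_{\eps_1}\Bigl(h^4(a_0^2-2)\,\tfrac12(\Pi_+-\Pi_-)\Bigr)=h\Delta_0\Delta_1\,b\,\rho .$$
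Uniqueness follows from Lemma \ref{unique}, since $(\Phi_0)_{ab}=1$.
\end{proof}

\subsection{The pendulum}

Let $z$ be a new variable. Put $\zeta=z+z^{-1}$, $\xi=z^2+z^{-2}$, and
$$P=\frac{h^2\prod(1+a_iz+z^2)}{z^2(1-z^4)^2}=\frac{h^2\prod(\zeta+a_i)}{\xi^2-4}.$$
We compute in $\K((z))[[\tau,u]]$, expanding rational functions at $z=0$. A prime denotes $\pa_\tau$, and the argument of a series is the value of $\tau$. For a series $w$, let $[z^j]w$ be its coefficient of $z^j$. Let $w_+$ and $w_-$ collect its \emph{odd} positive and \emph{odd} negative powers of $z$. A hat denotes the substitution $z\mapsto-z$, and a star the substitution $z\mapsto1/z$.

Define $\phi=\phi_-+\phi_+$ by
\begin{equation}\label{BVP}
\begin{aligned}
\phi_-(\tau)&=\frac{b(u-\tau)}z+\int_\tau^u(t-\tau)\,w_-(t)\,dt,\\
\phi_+(\tau)&=b(u+\tau)z+\frac{\tau rz}{1-z^2}+\int_0^u(t+\tau)\,w_-(t)^*\,dt+\int_0^\tau(\tau-t)\,w_+(t)\,dt,
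\end{aligned}
\end{equation}
where
$$w=Pe^\phi,\qquad r=h(\sigma_-\cosh\psi+\sigma_+\sinh\psi),\qquad\psi=\phi_-(0)\big|_{z=1}.$$
On the right of \eqref{BVP}, the terms of total degree $n$ in $\tau,u$ involve only terms of $\phi$ of lower degree. So there is a unique solution without constant term, and it is found by iteration. Put $p=\phi'$, $g=[z]\phi(u)$, and
\begin{equation}\label{lambda}
\lambda=[z^0]w(u)+b\,[z]p(u)=[z^0]w(u)+b^2+br+b\int_0^u\bigl([z^{-1}]w+[z]w\bigr)\,d\tau .
\end{equation}

\begin{theorem}\label{formula}
One has $\Phi_u=\lambda$ and $\pa_b(\Phi-\Phi_0)=g$.
\end{theorem}

Call a series in $u$ \emph{polynomial} if each of its coefficients is a Laurent polynomial in $z$. Poles are also understood coefficientwise. Equations \eqref{BVP} have three immediate consequences.
\begin{enumerate}
\item[(a)] The series $\phi$ is odd in $z$, and $\phi''=\frac12(w-\hat w)=\frac12(Pe^\phi-\hat Pe^{-\phi})$.
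\item[(b)] At $\tau=0$, both $\phi$ and $p-rz/(1-z^2)$ are polynomial, $\phi^*=\phi$, and $p^*=-p$.
\item[(c)] At $\tau=u$, one has $\phi=gz+O(z^3)$ and $p=-b/z+O(z)$.
\end{enumerate}
Equation (a) is the pendulum equation in hyperbolic form. Its energy
$$\En=w+\hat w-p^2$$
does not depend on $\tau$. We compute it by comparing the two ends.

\begin{lemma}\label{energy}
$\displaystyle\En=2\lambda+(2h^2-b^2)\,\xi+\frac{h^2}2\Bigl(\frac{\Pi_-}{\xi-2}-\frac{\Pi_+}{\xi+2}\Bigr).$
\end{lemma}

\begin{proof}
Put $\tau=0$. By (b), the coefficients of $\En$ are rational in $z$ and invariant under $z\mapsto-z$ and $z\mapsto1/z$. Apart from $0$ and $\infty$, they have at most double poles, at the points $z^4=1$. So they are rational functions of $\xi$ whose finite poles are simple and lie at $\xi=\pm2$.

At $z=1$ we have $\phi=2\psi$. Since $r=\frac h2(A_+e^\psi-A_-e^{-\psi})$ and $\prod(a_i\pm2)=A_\pm^2$, the residue at $\xi=2$ is
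$$\tfrac14h^2\bigl(A_+^2e^{2\psi}+A_-^2e^{-2\psi}\bigr)-r^2=\tfrac12h^2\Pi_- .$$
At $z=\sqrt{-1}$ we have $\phi=0$, because $\phi$ is odd and $\phi^*=\phi$. So the residue at $\xi=-2$ is $-\frac12h^2\Pi_+$.

Finally, at $\tau=u$ property (c) gives $\En=(2h^2-b^2)z^{-2}+2\lambda+O(z^2)$. This determines the polynomial part in $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

Let $\delta$ be one of the derivations $\pa_b$ and $\eta+\xi\pa_a$, and put $\chi=\delta w/w=\delta P/P+\delta\phi$. Then
$$\delta\En=2(U+V\xi),\qquad\chi(u)=\kappa z^{-1}+O(z),$$
with the following values:
$$\begin{array}{c|cccc}
\delta&\delta P/P&U&V&\kappa\\\hline
\pa_b&0&\lambda_b&-b&0\\
\eta+\xi\pa_a&\zeta&\eta\lambda-\rho&\lambda_a&1+g_a
\end{array}$$
This follows from Lemma \ref{energy} and (c). For the second row, note that $\delta h^2=ah^2$, $\delta b^2=2ah^2$, and $\delta a=\zeta^2-a^2$. Hence $\delta P=\zeta P$ and $\delta(2h^2-b^2)=0$. Since $\pa_a\Pi_+=\Pi_+/a$ and $\pa_a\Pi_-=a\Pi_-/(a^2-4)$, we also get $\delta(h^2\Pi_\pm)=(\xi\pm2)h^2\pa_a\Pi_\pm$.

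In both cases $\chi$ is odd in $z$, so $\delta\hat w=-\chi\hat w$. Also $\chi'=\delta p$. By (a), the series $\chi$ and $\phi_u$ solve the same linear equation $v''=\frac12(w+\hat w)v$. Therefore their Wronskian
$$\Omega=\chi\phi_u'-\chi'\phi_u$$
does not depend on $\tau$. Differentiating the definition of $\En$ gives $\delta\En=2(p'\chi-p\chi')$ and $2\lambda_u=\En_u=2(p'\phi_u-p\phi_u')$. Eliminating $p'$, we obtain
\begin{equation}\label{wr}
p\,\Omega=(U+V\xi)\,\phi_u-\lambda_u\,\chi .
\end{equation}

Put $\tau=0$. By (b), $\Omega^*=-\Omega$, and the only possible poles of $\Omega$ other than $0,\infty$ are $z=\pm1$. The right-hand side of \eqref{wr} is polynomial. The series $1/p$ is regular at $z=\pm1$, because $r|_{u=0}=h\sigma_-\ne0$. Hence $\Omega$ is polynomial, and $\Omega^*=-\Omega$ forces $[z^0]\Omega=0$.

Put $\tau=u$. By (c), $\phi_u=-p+g_uz+O(z^3)$ and $1/p=-z/b+O(z^3)$. Divide \eqref{wr} by $p$ and take the coefficient of $z^0$. The result is
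$$bU=\kappa\lambda_u-Vg_u .$$
For the two rows of the table this reads
$$\lambda_b=g_u,\qquad b(\eta\lambda-\rho)=(1+g_a)\lambda_u-\lambda_ag_u .$$
Let $\Psi=\Phi_0+\int_0^u\lambda\,du$. The first identity says that $\Psi_b=\sum a_i+g$. The second then says that $\Psi$ satisfies \eqref{eMA}. Moreover, $\lambda|_{u=0}=[z^0]P+b^2+bh\sigma_-=\Phi_1$. By Lemma \ref{MA}, $\Psi=\Phi$.\qed

\section{Other real structures}\label{other}

\subsection{Six basic surfaces}

Letting the points below $E_{2j-1}$ and $E_{2j}$ collide and become conjugate is a cut with root $\gamma_j$. Passing from the hyperboloid to the ellipsoid through a cone is a cut with root $\gamma_3'$. Starting from the surface of Section \ref{split}, we obtain six surfaces, which we call \emph{basic}:
$$\begin{array}{c|cccccc}
\R X&\#_8\RP&\#_6\RP&\#_4\RP&\#_2\RP&T^2&2S^2\\\hline
\text{cuts}&&\gamma_1&\gamma_1,\gamma_2&\gamma_1,\gamma_2,\gamma_3'&\gamma_1,\gamma_2,\gamma_3&\gamma_1,\gamma_2,\gamma_3,\gamma_3'\\
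\text{birth}&&&&&&\gamma_2'
\end{array}$$
In the last column, the four cuts lead to $\R X=S^2$. The root of the birth is orthogonal to their roots, so it is $\pm\alpha$, $\pm\gamma_1'$, or $\pm\gamma_2'$. After renumbering the three pairs of points, it is $\pm\gamma_2'$.

On a basic surface, a vector is real if it is orthogonal to all the roots in its column. In particular, $\alpha$ is always real. With $c_j=c(\gamma_j)$ and $c_j'=c(\gamma_j')$, we have
\begin{gather*}
A_\pm=\prod_{j=1}^3(c_j\pm c_j'),\qquad P=\frac{h^2Q_1Q_2Q_3}{z^2(1-z^4)^2},\\
Q_j=1+z^4+c_jc_j'(z+z^3)+(c_j^2+c_j'^2-2)z^2 .
\end{gather*}
So all coefficients in \eqref{BVP} are polynomials in $h,b,c_j,c_j'$. By \eqref{subst}, \emph{Theorem \ref{formula} holds for every basic surface}, once the substitutions are made in $P$ and $\sigma_\pm$.

For $\nu\in\{0,\pm1\}^6$, let $|\nu|$ be the number of its non-zero entries.

\begin{lemma}\label{data}
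For a basic surface, $P$ and $\sigma_\pm$ have non-negative coefficients. If $\nu\in\{0,\pm1\}^6$ is real, then $h^2y^\nu z^{|\nu|-2}$ occurs in $P$ with coefficient at least $1$. If $s\in\{\pm1\}^6$ is real, then $y^{s/2}$ occurs in $\sigma_+$ for even $s$ and in $\sigma_-$ for odd $s$.
\end{lemma}

\begin{proof}
Each of $\sigma_\pm$ is a sum of products of the $c_j$ and $c_j'$. For real $s$, the product containing $y^{s/2}$ is not affected by the substitutions.

An unaffected $Q_j$ equals $(1+a_{2j-1}z+z^2)(1+a_{2j}z+z^2)$. If one of $\gamma_j,\gamma_j'$ is cut and the other, $\gamma$, stays real, then $Q_j=1+(x^\gamma+x^{-\gamma})z^2+z^4$. These factors are non-negative and contain the required monomials. The only other factors occur for $2S^2$, where
$$Q_2Q_3=(1+z^2)^2(1-z^2)^2$$
cancels the factor $(1-z^4)^2$ in the denominator.
\end{proof}

\subsection{Two projective planes}\label{sec2rp}

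Let $K^2=2$ and $\R X=\RP\sqcup\RP$. We may take for $X$ a cubic surface with real part $\RP\sqcup S^2$ blown up at a point of the sphere, and for $F$ the blown up sphere.

The conjugation of the cubic is an involution in the Weyl group of type $E_6$. By the Lefschetz formula its $(-1)$-eigenspace has dimension $4$. So it is a product of reflections in four orthogonal roots, one of which is the class of the sphere. Such a system of roots is unique up to the Weyl group. We can therefore mark $\Pic(X)$ so that the exceptional curve is $E_5$, the sphere has class $\alpha$, and the four roots are $\alpha,\gamma_1,\gamma_2,\gamma_3'$. Then $[F]\equiv\alpha+E_5$ modulo $2$.

By \eqref{list}, the real lines are $\frac12(-K\pm\gamma_1'\pm\gamma_2'\pm\gamma_3)$. Their real parts are one-sided. So the lines on $F$ are those that meet $E_5=\frac12(-K-\gamma_1'-\gamma_2'+\gamma_3)$ oddly, namely
$$\tfrac12(-K+s_1\gamma_1'+s_2\gamma_2'+s_1s_2\gamma_3),\qquad(s_1,s_2)=(1,1),\,(1,-1),\,(-1,1),\,(-1,-1).$$
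Call them $R_1,\dots,R_4$, in this order. The lines on the other component are $R_i'=-K-R_i$. We have $R_iR_j=1-2\delta_{ij}$, $R_iR_j'=2\delta_{ij}$, and $\sum R_i=-2K$.

Let $Y$ be the ellipsoid blown up at four real points. Its group of real classes has the basis $E_1,\dots,E_4,\alpha$, where again $\alpha=L_1+L_2-E_1-\dots-E_4$. Define a linear map to the real classes of $X$ by $\pi(E_i)=R_i$ and $\pi(\alpha)=0$. It preserves $k(D)$, and
\begin{equation}\label{form}
\pi(D)\,\pi(D')=2DD'+(D\alpha)(D'\alpha).
\end{equation}

\begin{proposition}\label{twoplanes}
$\displaystyle W^X_D=2^{k(D)-1}\sum_{\pi(\widetilde D)=D}W^Y_{\widetilde D}$.
\end{proposition}

\begin{proof}
On $X$, take $H_1=\gamma_1'$ and $H_2=\gamma_2'$ in \eqref{eW}. Only the eight real lines contribute to the first sum, and $\epsilon(R_i)=1$, $\epsilon(R_i')=-1$. The conics that contribute to the second sum are
$$-K+\tfrac12(s_1\gamma_1'+s_2\gamma_2')+\tfrac12(\pm\gamma_1\pm\gamma_2),\qquad
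-K+\tfrac12(s_1\gamma_1'+s_2\gamma_2')+\tfrac12(\pm\alpha\pm\gamma_3').$$
For fixed $s_1,s_2$, their terms differ only by the sign $(-1)^{B\alpha}$, so they cancel. The right-hand side of \eqref{eW} is thus
\begin{equation}\label{rhs}
\sum_{i=1}^4(H_1R_i)(H_2R_i)\bigl(x^{2R_i}\pa_{R_i}-x^{2R_i'}\pa_{R_i'}\bigr)\Phi_u .
\end{equation}
The class $-K$ meets $R_i'$ oddly, so it is not $F$-compatible and $W_{-K}=0$. The real conics are the classes $R_i+R_j$. Hence $\Phi^X_0=\sum x^{R_i}$ and $\Phi^X_1=\sum_{i<j}x^{R_i+R_j}$.

On $Y$, use \eqref{eW} with $G_1=E_1+E_2-E_3-E_4$ and $G_2=E_1-E_2+E_3-E_4$. Note that $G_jD=H_j\pi(D)$ for real $D$. Each of the conics $L_j$, $L_j+\alpha$, $L_1+L_2-E_i-E_j$ is orthogonal to $G_1$ or $G_2$, so the second sum vanishes. The sixteen lines come in pairs:
\begin{itemize}
\item $B=E_i,\ E_i+\alpha$, with $\epsilon(B)=1$ and $\pi(B+\overline B)=2R_i$;
\item $B=L_1-E_i,\ L_2-E_i$, with $\epsilon(B)=-1$ and $\pi(B+\overline B)=2R_i'$.
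\end{itemize}
The reflection in $\alpha$ preserves the equation and its initial data, hence also $\Phi^Y$ (Lemma \ref{unique}). So the substitution $\pi:x^D\mapsto x^{\pi(D)}$ kills $\pa_\alpha\Phi^Y$. By \eqref{form}, it sends $\pa_B\Phi^Y$ to $\frac12\pa_{R_i}\pi\Phi^Y$ for the first pair, and to $\frac12\pa_{R_i'}\pi\Phi^Y$ for the second.

Therefore $\pi\Phi^Y$ solves the equation with right-hand side \eqref{rhs}, with initial data $2\Phi^X_0$ and $\Phi^X_1$. That equation is preserved by $\Phi(u)\mapsto\frac12\Phi(2u)$. Lemma \ref{unique} gives $\Phi^X(u)=\frac12\pi\Phi^Y(2u)$.
\end{proof}

\begin{remark}
As a check, expanding \eqref{lambda} to order $u^2$ gives $W_{-2K}=24,\,32,\,16$ for $\#_2\RP$, $T^2$, $2S^2$. Two more births give $32$ and $64$ for $3S^2$ and $4S^2$. Proposition \ref{twoplanes} gives $4(1+6+1)=32$. These values agree with the table in \cite[Section 2.3]{IKS5}.
\end{remark}

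\section{Proof of positivity and asymptotics}\label{proof}

In Sections \ref{aux}--\ref{asym} the surface is basic.

\subsection{Auxiliary statements}\label{aux}

Write a class as
$$D=(d,e,\mu)=-\tfrac12(d+e)K-\tfrac12e\alpha+\mu .$$
The conic $f=-K-\alpha$ is $(0,2,0)$. We have $d=Df$, $e=D\alpha$, $-KD=d+e$, and $D^2=\frac12d^2+de-\sum\mu_i^2$. By \eqref{list}:
\begin{itemize}
\item the lines are $(0,1,\pm\eps_i)$, $(0,1,\pm\eps_i)+\alpha$, and $(1,0,s/2)$ with $s$ even;
\item the conics with $e>0$ are $f$ and $(1,1,s/2)$ with $s$ odd.
\end{itemize}
In particular, $\mu_i\equiv d/2$ modulo $\Z$, and $|\mu_i|\le d/2$ if $D$ is nef.

The series $\Phi$ depends on $y_0$ only through $b$. So $W_D$ is invariant under the reflection in $\alpha$, and we may restrict ourselves to classes with $e\ge0$. For these, let $N(D)$ be the coefficient of $h^db^ey^\mu u^{k(D)}$ in $\Phi$.

\begin{lemma}\label{ineq}
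All $N(D)$ and all $W_D$ are non-negative. Moreover:
\begin{enumerate}
\item[{\rm(i)}] $W_D\ge k(D)!\,N(D-m\alpha)$ whenever $D\alpha\ge0$ and $m\ge0$.
\item[{\rm(ii)}] $N(f)>0$, and $N(D)>0$ for each real class $D=(1,e,s/2)$ with $e\ge1$, $s\in\{\pm1\}^6$.
\item[{\rm(iii)}] Let $\nu\in\{0,\pm1\}^6$ be real, and put $S=(2,|\nu|-2,\nu)$. Let $D_1,\dots,D_n$, $n\ge0$, be real classes with $D_i\alpha\ge1$ and $k(D_i)\ge1$. If $|\nu|+n\ge2$, then $D=S+D_1+\dots+D_n$ satisfies
$$N(D)\ge\frac{N(D_1)\cdots N(D_n)}{n!\;k(D)^{|\nu|+n-1}} .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Expand all series in $\tau$, $u-\tau$, $z$, $h$, $b$, and the monomials $y^\mu$, and compare them coefficientwise. Each of the three integral operators in \eqref{BVP} sends $t^i(u-t)^j$ to a polynomial in $\tau$ and $u-\tau$ with non-negative coefficients. By Lemma \ref{data}, iteration gives $\phi\ge0$. Hence $\lambda\ge0$ and $\Phi\ge0$. Since $h^db^ey^\mu=x^D(1+x^\alpha)^e$, we get $W_D\ge0$ and (i).

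Next, $\psi\ge bu$, so $\lambda\ge b^2+bh(\sigma_-\cosh bu+\sigma_+\sinh bu)$. In an integral class $(1,e,s/2)$, the parity of $e$ is that of $s$, because $f/2$ is not integral. This gives (ii).

Setting $u-\tau=0$ shows that $\phi_+\ge g|_{u=\tau}\,z$. Hence
$$w\ge h^2y^\nu z^{|\nu|-2}\exp\bigl(g|_{u=\tau}\,z+b(u-\tau)/z\bigr).$$
Put $m=|\nu|+n-2$ and $\Int=\int_0^u$. Keep the term $[z^0]w(u)$ of \eqref{lambda} if $m=0$, and the term $b\int_0^u[z]w\,d\tau$ if $m>0$. In both cases we obtain
$$\Phi\ge h^2y^\nu b^m\,\Int^{m+1}\bigl(g^n/n!\bigr).$$
By Theorem \ref{formula}, the monomial of $D_i$ has coefficient $(D_i\alpha)N(D_i)\ge N(D_i)$ in $bg$. Each integration divides the relevant term by at most $k(D)$. This proves (iii).
\end{proof}

For a nef class $D=(d,e,\mu)$ with $d>0$, let $I(D)$ be the set of $i$ with $|\mu_i|=d/2$. Put $\nu_i=\operatorname{sign}\mu_i$ for $i\in I(D)$ and $\nu_i=0$ otherwise. The lines $\Lambda_i=(0,1,\nu_i\eps_i)$, $i\in I(D)$, are orthogonal to $D$. Set
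$$S(D)=\alpha+\sum_{i\in I(D)}\Lambda_i=(2,|\nu|-2,\nu).$$
If $D$ is real, so is $\nu$.

\begin{lemma}\label{nef}
Let $D$ be nef and big, with $d\ge2$ and $e\ge0$. Then $D'=D-S(D)$ is nef, and either $D'=0$ or $D'\alpha>0$.
\end{lemma}

\begin{proof}
Write $I=I(D)$ and $D'=(d',e',\mu')=(d-2,\,e+2-|I|,\,\mu-\nu)$. Clearly $|\mu_i'|\le d'/2$, with equality for $i\in I$. So $D'$ meets the lines $(0,1,\pm\eps_i)$ non-negatively.

Let $\ell=(1,0,s/2)$ be a line, and put $J=\{i\in I:s_i=-\nu_i\}$. Then $S(D)\ell=|J|$, and
$$\ell+\sum_{i\in J}\Lambda_i=C+\lfloor|J|/2\rfloor f ,$$
where $C$ is a line if $|J|$ is even and a conic if $|J|$ is odd. A nef and big class meets every conic positively. Hence $D\ell=DC+\lfloor|J|/2\rfloor d\ge|J|$, that is, $D'\ell\ge0$.

It remains to show that $e'>0$ unless $D'=0$; this also settles the lines $(0,1,\pm\eps_i)+\alpha$. For $|I|\le1$ it is clear. For $|I|=2$ we have $0<D^2\le de$, so $e'=e>0$. For $|I|\ge3$, fix three indices in $I$. Average the inequality $D'\ell\ge0$ over the four even $s$ that agree with $\nu$ at these indices. This gives $e'\ge d'/2$. So $e'\le0$ forces $d'=e'=0$ and $\mu'=0$.
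\end{proof}

\subsection{Positivity for basic surfaces}

\begin{proposition}\label{pos}
Let $D$ be real, nef, and big, with $D\alpha\ge0$. Then $N(D-m\alpha)>0$ for some $m\ge0$, and one can take $m=0$ if $I(D)\ne\emptyset$. In particular, $W_D>0$.
\end{proposition}

\begin{proof}
Use induction on $d\ge1$. If $d=1$, then $D=(1,e,s/2)$ with $e=D^2+1$, and Lemma \ref{ineq}(ii) applies. Let $d\ge2$, and take $D'$ as in Lemma \ref{nef}.

Suppose that $D'$ is big. If $I(D)=\emptyset$, then $D'=D-\alpha$, and we conclude by induction. Otherwise $I(D')\supset I(D)\ne\emptyset$, so $N(D')>0$ by induction. Lemma \ref{ineq}(iii) with $n=1$ gives $N(D)>0$.

Suppose that $D'=0$. Then $|\nu|=e+2\ge2$, and Lemma \ref{ineq}(iii) with $n=0$ gives $N(D)>0$.

In the remaining case $D'=nC$, where $n\ge1$ and $C$ is a real conic with $C\alpha>0$. By Lemma \ref{ineq}(ii), $N(C)>0$. If $|\nu|+n\ge2$, Lemma \ref{ineq}(iii) gives $N(D)>0$. Otherwise $I(D)=\emptyset$ and $D-\alpha=C$, so $m=1$ works.

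The last assertion follows from Lemma \ref{ineq}(i).
\end{proof}

\subsection{Asymptotics for basic surfaces}\label{asym}

\begin{proposition}\label{growth}
If $D$ is real, nef, and big, there is $c>0$ such that $W_{nD}\ge c^n\,k(nD)!$ for all large $n$.
\end{proposition}

\begin{proof}
We may assume $D\alpha\ge0$. The class $S=S(nD)$ does not depend on $n$. By Lemma \ref{nef}, there is $n_0\ge2$ such that, for $n\ge n_0$, the class $nD-S$ is nef and big and meets $\alpha$ positively. By Proposition \ref{pos},
$$t_n=\max_{m\ge0}N(nD-S-m\alpha)>0\qquad(n\ge n_0).$$
Apply Lemma \ref{ineq}(iii) to the identity
$$S+(n'D-S-m'\alpha)+(n''D-S-m''\alpha)=(n'+n'')D-S-(m'+m'')\alpha .$$
We get a constant $M$ with $t_n\ge t_{\lfloor n/2\rfloor}\,t_{\lceil n/2\rceil}/(Mn^7)$ for $n\ge2n_0$. Since $\lfloor n/2\rfloor\lceil n/2\rceil\ge n^2/9$, the numbers $t_n'=t_n/(9^7Mn^7)$ satisfy $t'_n\ge t'_{\lfloor n/2\rfloor}\,t'_{\lceil n/2\rceil}$. Choose $c_0>0$ with $t_n'\ge c_0^n$ for $n_0\le n<2n_0$. By induction, this holds for all $n\ge n_0$.

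Finally, $W_{nD}\ge k(nD)!\,t_n/k(nD)^6$. If $S=\alpha$, this follows from Lemma \ref{ineq}(i). Otherwise, first apply Lemma \ref{ineq}(iii) to the single class $nD-S-m\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Call $(X,F)$ \emph{positive} if all $W_D$ are non-negative and every real, nef, big, $F$-compatible $D$ satisfies $W_D>0$ and the conclusion of Proposition \ref{growth}. We have shown that the basic surfaces are positive. Positivity passes to the remaining surfaces in three ways.

\smallskip\noindent{\bf Blow-downs.} Blowing up a generic real point of $F$ does not change the invariant of a pulled back class. It also preserves nefness, bigness, and compatibility. So a surface is positive if such a blow-up of it is. In particular, the surface $Y$ of Section \ref{sec2rp} is positive, since two blow-ups turn it into the basic surface with real part $\#_6\RP$.

\smallskip\noindent{\bf Births.} By \eqref{subst}, after a birth $W^{X'}_D$ is a sum of invariants of $X$, one of which is $W^X_D$. This covers $3S^2$, $4S^2$, and $\#_2\RP\sqcup S^2$ with $F=\#_2\RP$.

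\smallskip\noindent{\bf The case $\RP\sqcup\RP$.} By Proposition \ref{twoplanes}, it suffices to lift each nef, big, $F$-compatible class $D$ to a nef and big class $\widetilde D$ on $Y$; the multiples of $\widetilde D$ then lift those of $D$. Write $D=\sum_{i=1}^4n_iR_i$ and $n=\sum n_i$. The numbers $n_i=\frac12DR_i'$ are non-negative, and they are integers by compatibility. Also $n-2n_i=DR_i\ge0$. Put
$$\widetilde D=\sum_{i=1}^4n_iE_i+\lfloor n/2\rfloor\,\alpha .$$
Then $\widetilde DE_i=\lfloor n/2\rfloor-n_i\ge0$, $\widetilde D\alpha=n-2\lfloor n/2\rfloor\ge0$, and $\widetilde D(L_j-E_i)=n_i\ge0$. So $\widetilde D$ is nef. If $n$ is even, then $\widetilde D^2=D^2/2>0$ by \eqref{form}. If $n$ is odd, then $\widetilde D^2\equiv K\widetilde D$ is odd, hence positive.

\smallskip
Thus every pair of degree $2$ allowed in the theorem is positive. A pair of higher degree is a blow-down of a pair of degree $2$ with non-orientable $F$, so it is positive too. By Stirling's formula,
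$$\log W_{nD}\ge-KD\cdot n\log n+O(n).$$
The opposite inequality follows from $W_{nD}\le GW(nD)$ and from the complex asymptotics $\log GW(nD)=-KD\cdot n\log n+O(n)$, valid for nef and big $D$ \cite[Theorem 1]{IKS2}.\qed

\end{document}
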